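# The ∂̄-equation for metric currents in infinite dimensions: exactness, sharp growth and small supports

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Previous results

Mongodi [M1, M2] introduced bidimension and the operator $\bar\partial$ for the metric currents of Ambrosio and Kirchheim [AK]. He also introduced *quasi-local* currents on a complex Banach space $E$, which have finite mass on bounded sets. Working with spaces that have the projective approximation property, he proved the following.

> **Theorem** ([M1, Theorem 7.7], arXiv numbering). If $T$ is a normal $(p,q)$-current with $\bar\partial T=0$, whose support is bounded and at positive distance from $0$, then $T=\bar\partial U$ for a quasi-local $(p,q+1)$-current $U$.

For $p=0$, his estimate on the ball $B_R=B(0,R)$ is $\|U\|(B_R)=O(R^{q+2})$. He leaves open whether bounded support can be dropped and whether $U$ can have finite mass. He also asks for conditions giving a solution of finite mass or bounded support.

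To my knowledge this is still the best result for currents. The results for differential forms, such as Lempert's theorems [L1, L2] and Coeuré's counterexample (see [L2]), concern a different complex.

### New results

Throughout, $k=p+q$. No separability or approximation property is assumed.

The first theorem removes every support and growth hypothesis.

**Theorem A.** Let $E$ be a complex Banach space with $4(q+1)\le\dim E\le\infty$. Let $T$ be a quasi-locally normal $(p,q)$-current on $E$ with $\bar\partial T=0$. Then there is a quasi-locally normal $(p,q+1)$-current $U$, depending linearly on $T$, such that
$$\bar\partial U=T,\qquad \|U\|(B_R)\le CR^{q+1}\|T\|(B_{CR})\quad(R\ge1),$$
where $C=C(p,q)$.

For Mongodi's data, the second theorem lowers the growth from polynomial to logarithmic. Put $T^{[j]}=\frac1{2\pi}\int_0^{2\pi}e^{-ij\theta}(e^{i\theta})_\#T\,d\theta$.

**Theorem B.** Let $T$ be a normal $(p,q)$-current on a complex Banach space, with $\bar\partial T=0$. If $q=0$, assume also that $T(d\ell_1\wedge\dots\wedge d\ell_p)=0$ for all continuous complex-linear functionals $\ell_i$.

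1. There is a quasi-local solution of $\bar\partial U=T$ with
$$\|U\|(B_R)\le C(k+1)\int\|x\|\log\Big(1+\frac R{\|x\|}\Big)\,d\|T\|(x)\qquad(R>0),$$
where $C$ is absolute. In particular, $\|U\|(B_R)=O(\log R)$ if $T$ has bounded support.
2. If $T^{[k+1]}=0$, there is a solution with $\mathbf M(U)\le C(k+1)\int\|x\|\,d\|T\|$.
3. If $T^{[j]}=0$ for all $j>k$, there is such a solution supported in the closed balanced hull of $\operatorname{spt}T$.

The extra hypothesis for $q=0$ is necessary for growth $o(R)$, as one sees by testing with a cutoff of slope $1/R$.

The logarithm is optimal in every bidimension, and the finite mass question has a negative answer.

**Theorem C.** Let $p,q\ge0$.

1. For every positive function $\Psi(R)=o(\log R)$ there is a compactly supported $T$ on $\ell^1$, satisfying the hypotheses of Theorem B, such that every quasi-local solution has $\limsup_{R\to\infty}\|U\|(B_R)/\Psi(R)=\infty$. For $\Psi=1$, no solution has finite mass.
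2. There is a compactly supported $T$ on $\ell^2$, satisfying the same hypotheses, for which no quasi-local solution has bounded support.

In both cases $T$ is a limit in mass of currents $\bar\partial S$ with $S$ normal and compactly supported. So these are not moment obstructions.

If the mass is only required to be finite near each point, every obstruction disappears, even on manifolds.

**Theorem D.** Let $X$ be any paracompact complex manifold modelled on infinite-dimensional Banach spaces. Let $T$ be a locally normal $(p,q)$-current on $X$ with $\bar\partial T=0$, and let $\Omega$ be any open neighbourhood of $\operatorname{spt}T$. Then there is a metric $(p,q+1)$-current $U$ of locally finite mass on $X$ such that
$$\bar\partial U=T,\qquad\operatorname{spt}U\subset\Omega.$$

No pseudoconvexity is needed. In finite dimensions the statement is false already for $T=\delta_0$.

For $p=0$ we have $\bar\partial=d$, so the solutions in Theorems B and D are automatically quasi-locally and locally normal, respectively. For $p\ge1$ these two theorems make no claim about the mass of $\partial U$.

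## 2. Preliminaries

### 2.1 Conventions

Currents are complex-valued and have Radon mass measures. We write $T(f\,d\pi)=T(f\,d\pi_1\wedge\dots\wedge d\pi_k)$. The mass measure $\|T\|$ is defined using real $\pi_i$, and $\mathbf M(T)$ is the total mass. The boundary is $dT$, with $dT=0$ in dimension $0$. A current is *normal* if $T$ and $dT$ have finite mass. It is *quasi-local* (*quasi-locally normal*) if $\chi T$ has finite mass (is normal) for every Lipschitz $\chi$ with bounded support.

We use the following facts from [AK, §§2–3].

- Currents of finite mass form a Banach space.
- They are alternating and satisfy the product and chain rules.
- The coefficient $f$ may be any bounded Borel function.
- $T$ may be regarded as a current on its support, and $T(f\,d\pi)$ depends only on the values of $\pi$ on $\{f\ne0\}$.

We also have
$$d(\chi T)=\chi\,dT-T\llcorner d\chi,\qquad d(T\llcorner d\chi)=-(dT)\llcorner d\chi.\tag{1}$$

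Write $T\in F_p$ if $T(f\,d\pi)=0$ whenever $p+1$ of the $\pi_i$ are holomorphic near $\operatorname{spt}f$. Thus $F_{-1}=0$. Define $\bar F_q$ in the same way with antiholomorphic functions. As in [M1], a $k$-current has *bidimension* $(p,q)$ if it lies in $F_p\cap\bar F_q$. These classes are preserved by holomorphic push-forward.

For $U$ and $T$ of bidimensions $(p,q+1)$ and $(p,q)$,
$$\bar\partial U=T\quad\text{means}\quad dU-T\in F_{p-1}.$$
This says that $dU=T+(dU-T)$ is the decomposition of $dU$ into bidimensions $(p,q)$ and $(p-1,q+1)$, which is the definition in [M1]. Likewise $\bar\partial T=0$ means $dT\in F_{p-1}$.

### 2.2 Cylindrical forms

A *cylindrical form* is the pull-back, by a continuous linear map $E\to\mathbb C^N$, of a smooth form whose coefficients are bounded together with all their derivatives. Currents of finite mass act on such forms, and $dT(\omega)=T(d\omega)$. We write $\operatorname{med}$ for the median of three numbers.

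**Lemma 1.** Let $\psi:E\to\mathbb R$ be bounded and $L$-Lipschitz, and let $\varepsilon>0$.

(a) For every compact $\Sigma$ there is an $L$-Lipschitz $g$ with $\sup|g|\le\sup|\psi|$ and $|g-\psi|\le\varepsilon$ on $\Sigma$. One can take $g$ cylindrical. Alternatively, one can take $g$ to be built from finitely many $L$-Lipschitz affine functions by maxima and minima.

(b) For every $\sigma$-compact $\Sigma$ there is an $L$-Lipschitz $G$ with $|G-\psi|\le\varepsilon$ on $E$, such that $\Sigma$ is a countable union of Borel sets on each of which $G$ agrees with an $L$-Lipschitz affine function.

*Proof.* (a) Take a finite $\delta$-net $Y\subset\Sigma$. Take a finite set $\Lambda$ of real functionals of norm one with $\max_\Lambda\ell\ge\|\cdot\|-\delta$ on $\Sigma-\Sigma$. The function
$$\min_{y\in Y}\Big(\psi(y)+L\max_{\ell\in\Lambda}\ell(x-y)\Big)$$
is within $2L\delta$ of $\psi$ on $\Sigma$. Truncate it. To make it smooth, mollify along a finite-dimensional complement of $\bigcap_\Lambda\ker\ell$.

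(b) Write $\Sigma$ as an increasing union of compact sets $\Sigma_n$. Take piecewise affine $g_n$ as in (a), with error $2^{-n-2}\varepsilon$ on $\Sigma_n$. Put $\delta_n=(1-2^{-n})\varepsilon$, $G_1=g_1$, and
$$G_{n+1}=\operatorname{med}(G_n,\ g_{n+1}-\delta_{n+1},\ g_{n+1}+\delta_{n+1}).$$
On $\Sigma_n$ we have $|G_n-\psi|\le\delta_n+2^{-n-2}\varepsilon\le\varepsilon$. Hence $|G_n-g_{n+1}|\le\delta_{n+1}$ and $G_{n+1}=G_n$ on $\Sigma_n$. Take $G=\operatorname{med}(\limsup G_n,\psi-\varepsilon,\psi+\varepsilon)$. ∎

Let $\mu$ be a finite Radon measure. Call a linear functional $T$ on cylindrical $k$-forms *$\mu$-bounded* if
$$|T(f\,d\ell_1\wedge\dots\wedge d\ell_k)|\le\prod\|\ell_i\|\int|f|\,d\mu$$
for all real functionals $\ell_i$.

**Lemma 2.** (a) If $T$ is $\mu$-bounded, then for real cylindrical $1$-forms $\alpha_i$,
$$|T(f\,\alpha_1\wedge\dots\wedge\alpha_k)|\le\int|f(x)|\prod\|\alpha_i(x)\|\,d\mu(x).\tag{2}$$

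(b) A current of finite mass is determined by its values on cylindrical forms. If it is $\mu$-bounded, then $\|T\|\le\mu$.

(c) If a functional $T$ is $\mu$-bounded and $T\circ d$ is $\nu$-bounded, then $T$ extends to a normal current.

*Proof.* (a) By Lemma 1, cylindrical functions are dense in $L^1(\mu)$. So $f\mapsto T(f\,d\ell)$ has a density $\tau(\ell_1,\dots,\ell_k)\in L^\infty(\mu)$, bounded by $\prod\|\ell_i\|$. On a finite-dimensional space of functionals we may take $\tau$ multilinear and alternating at each point, with this bound valid outside a single null set. This gives (2), also for Borel $f$.

(b) By truncation we may assume the $\pi_i$ bounded. Approximate $f$ and the $\pi_i$ by Lemma 1(a) on compact sets exhausting $\|T\|+\mu$. The approximations converge pointwise on $\operatorname{spt}T$. Now use continuity and (2).

(c) We use the estimate behind [AK, Proposition 5.1]. For cylindrical real functions $f,g_i$ and $\beta=dg_2\wedge\dots\wedge dg_k$, we have
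$$f\,dg_1\wedge\beta=d(fg_1\beta)-g_1\,df\wedge\beta.$$
Hence
$$|T(f\,dg_1\wedge\beta)|\le\prod_{i\ge2}\operatorname{Lip}(g_i)\Big(\sup|f|\int|g_1|\,d\nu+\operatorname{Lip}(f)\int|g_1|\,d\mu\Big).$$
So $T$ is uniformly continuous for $L^1(\mu+\nu)$ on tuples with bounded sup norms and Lipschitz constants. By Lemma 1(a) it extends to all bounded Lipschitz tuples. Multilinearity, this continuity, the product rule and both mass bounds are preserved.

To prove locality, let $g_1$ be constant on $\{f\neq0\}$. We may assume the constant is $0$. With $h=\min(1,|f|/\varepsilon)$ we have $hg_1=fg_1=0$, so
$$0=T(f\,d(hg_1)\wedge\beta)=T(fh\,dg_1\wedge\beta).$$
Let $\varepsilon\to0$.

Finally, extend to unbounded $g_i$ by truncation. By locality, two truncations that leave the $g_i$ unchanged on $B_{R+1}$ give values differing by at most $2\sup|f|\prod\operatorname{Lip}(g_i)\,\mu(E\setminus B_R)$. So the limit exists and the axioms persist. ∎

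**Lemma 3.** A current $T$ of finite mass lies in $F_p$ if and only if it annihilates the cylindrical forms of type $(a,b)$ with $a>p$. In that case $dT\in F_p$. The same holds for $\bar F_q$, with $b>q$.

*Proof.* Necessity is clear. Conversely, by approximation, $T(f\,d\ell_1\wedge\dots\wedge d\ell_{p+1}\wedge d\pi)=0$ for complex-linear $\ell_i$, bounded Borel $f$ and Lipschitz $\pi$.

Let $h_1,\dots,h_{p+1}$ be Lipschitz, and holomorphic near $\operatorname{spt}f$. Partition the separable set $\operatorname{spt}f\cap\operatorname{spt}T$ into countably many Borel sets $A_j$, with points $x_j\in A_j$, such that each $h_i-h_i'(x_j)$ is $\varepsilon$-Lipschitz on $A_j$. Replacing $h_i$ by $h_i'(x_j)$ on $A_j$ shows that $T(f\,dh\wedge d\pi)=O(\varepsilon)$. So it vanishes, even for Borel $f$.

The assertion about $dT$ follows from $dT(f\,d\pi)=T(1_{\operatorname{spt}f}\,df\wedge d\pi)$. ∎

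### 2.3 Products and convolution

Let $S,T$ be normal currents of dimensions $j,k$ on two Banach spaces. On cylindrical forms, define $S\times T$ as the classical product [F, 4.1.8] of finite-dimensional images of $S$ and $T$. Its density with respect to $\|S\|\otimes\|T\|$ is $\tau_S\wedge\tau_T$, a sum of $\binom{j+k}j$ terms, and it satisfies the Leibniz rule. By Lemma 2 it is a normal current.

When the two spaces coincide, let $S*T$ be the image of $S\times T$ under addition. Convolution is associative and graded commutative, and
$$d(S*T)=dS*T+(-1)^jS*dT,\qquad\|S*T\|\le\tbinom{j+k}j\,\|S\|*\|T\|.\tag{3}$$
By Lemma 3, bidimensions add and $F_a*F_b\subset F_{a+b}$, and likewise for products.

All this extends to quasi-locally normal currents with *proper supports*, meaning that
$$\{(y,x)\in\operatorname{spt}S\times\operatorname{spt}T:\|x+y\|\le R\}$$
is bounded for each $R$. To define $S*T$ on $B_R$, cut off $S$ and $T$ outside a sufficiently large ball.

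For $a\in L^1_{\rm loc}(\mathbb C)$, define a $(0,1)$-current on $\mathbb C$ by
$$[a](f\,dg)=-\frac1\pi\int af\,\frac{\partial g}{\partial\bar t}\,dA.$$
Its mass measure is at most $|a|\,dA/2\pi$. The Cauchy–Pompeiu formula gives
$$d[1/t]=\delta_0,\qquad d[1_{\{|t|<r\}}/t]=\delta_0-\sigma^r,\qquad\mathbf M\big([1_{\{|t|<r\}}/t]\big)\le r,\tag{4}$$
where $\sigma^r$ is the uniform probability measure on $|t|=r$.

## 3. Proof of Theorem A

We cut $T$ into pieces that can be convolved with Cauchy kernels on different lines. We then patch the results by the classical Čech–de Rham zig-zag.

Let $n=4(q+1)$. By Auerbach's lemma and Hahn–Banach, there are unit vectors $v_1,\dots,v_n$ and complex functionals $z_1,\dots,z_n$ of norm one with $z_i(v_j)=\delta_{ij}$. Let $K_i$ be the image of $[1/t]$ under $t\mapsto tv_i$.

For a tuple $I=(i_1,\dots,i_m)$ of distinct indices put $K_I=K_{i_1}*\dots*K_{i_m}$. Put $K_I=0$ if an index repeats, and $K_\emptyset=\delta_0$. Then $K_I$ has bidimension $(0,m)$ and is alternating in $I$. For all $I$,
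$$dK_I=\sum_{s=1}^m(-1)^{s-1}K_{(i_1,\dots,\widehat{i_s},\dots,i_m)},\qquad\|K_I\|(B_R)\le m!\,R^m.\tag{5}$$

**The partition of unity.** Take a smooth $\beta\ge0$ with $\beta=1$ on $[0,1]$ and $\beta=0$ on $[2,\infty)$. With $|z|^2=\sum|z_i|^2$, set
$$b_i=\beta\Big(\frac{n|z_i|^2}{1+|z|^2}\Big),\qquad\chi_i=\frac{b_i}{\sum_jb_j}.$$
At each point some $b_i$ equals $1$. So the $\chi_i$ form a cylindrical partition of unity. Put $\Gamma_I=\bigcap_{i\in I}\operatorname{spt}\chi_i$.

Let $I$ consist of at most $q+1$ distinct indices. On $\Gamma_I$ we have $\sum_{i\in I}|z_i|^2\le\frac12(1+|z|^2)$, that is,
$$\sum_{i\in I}|z_i|^2\le1+\sum_{i\notin I}|z_i|^2.$$
Suppose $x\in\Gamma_I$, $y\in\operatorname{span}\{v_i:i\in I\}$ and $\|x+y\|\le R$, with $R\ge1$. Then $|z_i(x)|\le R$ for $i\notin I$. Hence $|z_i(x)|$ and $|z_i(y)|$ are at most $CR$ for all $i$. Therefore
$$\|x\|,\ \|y\|\le CR.\tag{6}$$
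So $K_I$ can be convolved with every quasi-locally normal current supported in $\Gamma_I$.

**The zig-zag.** Write $\equiv$ for equality modulo $F_{p-1}$. Define
$$T_\emptyset=T,\qquad T_{Ii}=-T_I\llcorner\bar\partial\chi_i.$$
Since $\bar\partial\chi_i=\sum_j(\partial\chi_i/\partial\bar z_j)\,d\bar z_j$, formula (1) shows that $T_I$ is quasi-locally normal. If $I$ has length $m$, then $T_I$ is supported in $\Gamma_I$, has bidimension $(p,q-m)$, and vanishes for $m>q$. Also $\|T_I\|\le C\|T\|$. Since $\sum_i\bar\partial\chi_i=0$, the sum of $T_I$ over any one of its indices is zero.

If $dT_I\equiv0$, then (1) and $T_I\llcorner\partial\chi_i\equiv0$ give
$$d(\chi_iT_I)\equiv T_{Ii}.\tag{7}$$
Applying $d$ gives $dT_{Ii}\equiv0$. Since $dT\equiv0$, (7) holds for all $I$ by induction.

Summing over tuples of length $m$, put
$$A_m=\sum_{|I|=m}\sum_iK_{Ii}*(\chi_iT_I),\qquad Z_m=\sum_{|I|=m}K_I*T_I.$$
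For $m\le q$, compute $dA_m$ using (3), (5) and (7). There are three kinds of terms.

- Terms in which an index of $I$ is deleted from $K_{Ii}$ vanish after summation over that index.
- Deleting $i$ gives $(-1)^mZ_m$, because $\sum\chi_i=1$.
- Differentiating the second factor gives $(-1)^{m+1}Z_{m+1}$ modulo $F_{p-1}$.

Hence $U=\sum_{m=0}^q(-1)^mA_m$ satisfies
$$dU\equiv\sum_{m=0}^q(Z_m-Z_{m+1})=Z_0-Z_{q+1}=T.$$
The current $U$ is quasi-locally normal, of bidimension $(p,q+1)$, and linear in $T$. The mass estimate follows from (3), (5) and (6). ∎

## 4. Proof of Theorem B

We use Mongodi's cone construction, replacing his kernel $1/(t-1)$ by
$$a(t)=\frac1{t^{k+1}(t-1)}.$$
For $0<r<1<\rho$, let $\kappa=[a1_{\{r<|t|<\rho\}}]$. The Cauchy–Pompeiu formula gives
$$d\kappa=\delta_1+\gamma_r-\gamma_\rho,\qquad\gamma_s(g)=\frac1{2\pi i}\oint_{|t|=s}ga\,dt.$$
The map $(t,x)\mapsto tx$ is holomorphic and Lipschitz on bounded sets. On $\operatorname{spt}\kappa\times E$, preimages of bounded sets are bounded. So the image $U_{r,\rho}$ of $\kappa\times T$ is a quasi-locally normal $(p,q+1)$-current.

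**The mass estimate.** For a real functional $\ell$ of norm one, $|\partial_{\bar t}\,\ell(tx)|\le\|x\|/2$, and $x\mapsto\ell(tx)$ has norm $|t|$. Expanding the product and using Lemma 2(b), we get
$$\|U_{r,\rho}\|(B_R)\le\frac{k+1}{2\pi}\int\|x\|\int_{r<|t|<\rho,\ \|tx\|<R}\frac{dA(t)}{|t||t-1|}\,d\|T\|(x).\tag{8}$$
Moreover,
$$\int_{|t|<s}\frac{dA}{|t||t-1|}\le C\log(1+s).$$
The estimate (8) applies equally to differences of the $U_{r,\rho}$, with the corresponding annuli. By dominated convergence, $U_{r,\rho}$ converges in mass on every ball as $r\to0$ and $\rho\to\infty$. The limit $U$ is a quasi-local $(p,q+1)$-current satisfying the estimate in part 1.

**The equation.** Let $\omega=f\,d\pi_1\wedge\dots\wedge d\pi_k$, where $f$ has bounded support and $\pi_1,\dots,\pi_p$ are holomorphic near $\operatorname{spt}f$. We may assume that all $\pi_i$ are globally Lipschitz. Write $g_t(x)=g(tx)$ and $\phi(t)=T(f_t\,d\pi_t)$. Since $\kappa\times dT\in F_{p-1}$,
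$$dU_{r,\rho}(\omega)=T(\omega)+\gamma_r(\phi)-\gamma_\rho(\phi).$$
We have $\phi(t)=O(|t|^k)$, so $\gamma_\rho(\phi)=O(1/\rho)$. To get $\gamma_r(\phi)\to0$, it suffices to show that $\phi(t)=o(|t|^k)$ as $t\to0$.

By dominated convergence, $\phi(t)=f(0)T(d\pi_t)+o(|t|^k)$. Suppose $f(0)\neq0$. Then for $i\le p$ the function $\pi_i$ is holomorphic near $0$. Put $\ell_i=\pi_i'(0)$. The Lipschitz constant of $\pi_{i,t}-t\ell_i$ is $O(|t|)$ on $E$ and $o(|t|)$ on each ball. Hence
$$T(d\pi_t)=t^pS(d\pi_{p+1,t}\wedge\dots\wedge d\pi_{k,t})+o(|t|^k),\qquad S=T\llcorner(d\ell_1\wedge\dots\wedge d\ell_p).$$

If $q=0$, the main term vanishes by hypothesis. If $q\ge1$, then $dS=0$ by (1), because $dT\in F_{p-1}$. So $S(dg_1\wedge\dots\wedge dg_q)=0$ for bounded $g_1$, and by truncation for all Lipschitz $g_1$. Again the main term vanishes. This proves part 1.

**Part 2.** Subtract $[t^{-k-2}1_{\{1<|t|<\rho\}}]$ from $\kappa$. The new boundary terms are $-T^{[k+1]}(\omega)=0$ and a term $O(1/\rho)$. On $|t|>1$ the kernel becomes $t^{-k-2}(t-1)^{-1}$. So the integrand in (8) becomes $|t|^{-2}|t-1|^{-1}$ there, and its integral over $\mathbb C$ is finite.

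**Part 3.** For $|t|>1$ we have $a(t)=\sum_{j>k}t^{-j-1}$. Hence
$$\gamma_\rho(\phi)=\sum_{j>k}\rho^{-j}\,T^{[j]}(f_\rho\,d\pi_\rho)=0$$
for every $\rho>1$. We may therefore let $r\to0$ and $\rho\downarrow1$. The limit has the required support, and (8) bounds its mass. ∎

## 5. Proof of Theorem C

Let $E=\ell^s$, with $s\in\{1,2\}$. The test functions below are modelled on the examples of Coeuré and Lempert [L2, §9] and on Ribe's function [R]. Constants depend only on $p$ and $q$.

**Step 1: a two-dimensional block.** For a vector $x$, define a measure by
$$\lambda_x(g)=\frac1{2\pi}\int_0^{2\pi}g(e^{i\theta}x)e^{-is\theta}\,d\theta.$$
On $\mathbb C^2$, with $c=2^{-1/s}$ and $\zeta=e^{2\pi i/s}$, put
$$\nu=\tfrac12\big(\lambda_{c(e_1+e_2)}+\lambda_{c(e_1+\zeta e_2)}-\lambda_{e_1}-\lambda_{e_2}\big).$$
This measure annihilates holomorphic polynomials. Only the homogeneous part of degree $s$ needs checking. There the claim is linearity for $s=1$ and the parallelogram identity for $s=2$.

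Apply the Cauchy–Pompeiu formula in each variable on the closed bidisc $\Delta$ of radius $2$. On the closed unit bidisc, a smooth $g$ differs from its holomorphic Cauchy integral by at most $C\sup_\Delta|\bar\partial g|$. Hence $|\nu(g)|\le C\sup_\Delta|\bar\partial g|$. By Hahn–Banach, the Riesz representation theorem and Lemma 2(c), we have $\nu=dW$ for a normal $(0,1)$-current $W$ supported in $\Delta$.

**Step 2: iteration.** Let $n=2^m$, with $m$ large. For $0\le j\le m$, define a random vector $X_j\in\ell^s_n$ as follows. Choose uniformly a dyadic block of $2^j$ coordinates. Fill it with $2^{-j/s}$ times independent uniform $s$-th roots of unity, and put $0$ elsewhere. Let $\mu_j=\mathbb E\,\lambda_{X_j}$.

Write $X_{j+1}=c(Y+Y')$, where $Y$ and $Y'$ live on the two halves of its block. Let $L_j:\ell^s_2\to\ell^s_n$ be the random isometry with $L_je_1=Y$ and $L_je_2=Y'$. Then $\mathbb E\,L_{j\#}\nu=\mu_{j+1}-\mu_j$. Consequently the $(0,1)$-current $V=\sum_{j<m}\mathbb E\,L_{j\#}W$ satisfies
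$$\operatorname{spt}V\subset\bar B_4,\qquad\mathbf M(V)\le Cm,\qquad dV=\mu_m-\mu_0,\qquad\mathbf M(dV)\le2.$$

Define
$$u(z)=\tfrac12\sum_{i=1}^nz_i^s\log\big(|z_i|^2+n^{-2/s}\big).$$
Then $\lambda_x(u)=u(x)$. So $\mu_0(u)\ge0$ and $\mu_m(u)=\frac12\log(2n^{-2/s})$. Also $|\partial u/\partial\bar z_i|\le|z_i|^{s-1}/2$. Thus
$$|V(du)|\ge m/10,\qquad\|\bar\partial u(z)\|\le\|z\|^{s-1}.\tag{9}$$
For $s=1$ we also have
$$|u(z)|\le3\|z\|\log n\qquad(\|z\|\le n^2).\tag{10}$$

**Step 3: arbitrary bidimension.** Place copies $(V_0,u_0),\dots,(V_q,u_q)$ of $(V,u)$ on disjoint blocks of coordinates of $E$. On $p$ further coordinates $w_1,\dots,w_p$, take the normal $(p,0)$-current
$$P(f\,dg)=\int_{\mathbb C^p}\eta f\det(\partial g_i/\partial w_j),$$
where $\eta$ is a fixed smooth probability density supported in the unit ball. If $p=0$, take $P=\delta_0$. Put
$$S_m=V_0*\dots*V_q,\qquad T_m=P*dS_m=(-1)^p\,\bar\partial(P*S_m),$$
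$$\omega_m=u_0\,dw_1\wedge\dots\wedge dw_p\wedge du_1\wedge\dots\wedge du_q.$$
The current $T_m$ is $\bar\partial$-closed of bidimension $(p,q)$, and has compact support in $\bar B_{4q+5}$. By (3) and (9),
$$\mathbf M(T_m)+\mathbf M(dT_m)\le Cm^q,\qquad|T_m(\omega_m)|=|V(du)|^{q+1}\ge(m/10)^{q+1}.\tag{11}$$

Let $U$ be any quasi-local $(p,q+1)$-current. Let $\chi=\varphi(\|x\|)$, where $\varphi$ is smooth with compact support and $0\le\varphi\le1$. In $U(d(\chi\omega_m))$, each $du_i$ may be replaced by $\bar\partial u_i$, since $p$ holomorphic differentials are already present. Applying (2) to $U$ and to $U\llcorner d\|\cdot\|$ gives
$$|dU(\chi\omega_m)|\le C\int\Big(\chi\|x\|^{s-1}+|\varphi'(\|x\|)|\,|u_0|\Big)\|x\|^{q(s-1)}\,d\|U\|.$$

For $s=1$, choose $\varphi=1$ on $[0,n]$ and $\varphi=0$ on $[n^2,\infty)$, with $|\varphi'(r)|\le2/(r\log n)$. By (10),
$$|dU(\chi\omega_m)|\le C\,\|U\|(B_{4^m}).\tag{12}$$
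For $s=2$ and $U$ of bounded support, choose $\varphi=1$ on a sufficiently long interval. Then
$$|dU(\chi\omega_m)|\le C\int\|x\|^{q+1}\,d\|U\|.\tag{13}$$
In both cases $\chi=1$ on $\operatorname{spt}T_m$.

**Step 4: summation.** Take $\Psi=1$ if $s=2$. Since $\Psi(R)=o(\log R)$, we can choose large integers $m_j$ with
$$m_j\ge2^{j(k+q+4)}\,\Psi(4^{m_j}).$$
Place the currents $T_{m_j}$ on disjoint sets of coordinates, and put
$$T=\sum_{j\ge1}2^{-j}m_j^{-q}\,(2^{-j})_\#T_{m_j}.$$
By (11), the series and its boundary converge in mass. So $T$ is a normal, $\bar\partial$-closed $(p,q)$-current. Its support is compact, because the supports of the summands shrink to $0$. Each partial sum is $\bar\partial$ of a compactly supported normal current. This also gives the extra hypothesis of Theorem B when $q=0$.

Suppose $\bar\partial U=T$. Dilate this equation by $2^j$ and test it on $\chi\omega_{m_j}$. Only the $j$-th summand contributes, since $u_0$ vanishes on the supports of the others. By (11), the result has modulus at least $2^{-j}m_j/C$.

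For $s=1$, (12) gives
$$m_j\le C\,2^{j(k+2)}\,\|U\|(B_{4^{m_j}}).$$
Hence $\|U\|(B_{4^{m_j}})/\Psi(4^{m_j})\to\infty$.

For $s=2$ and $U$ of bounded support, (13) gives
$$m_j\le C\,2^{j(k+q+3)}\int\|x\|^{q+1}\,d\|U\|,$$
which is false for large $j$. ∎

## 6. Proof of Theorem D

### 6.1 Local currents

Fix a complete distance on $X$ for which the charts are locally bi-Lipschitz. To obtain one, take a Finsler distance [P], truncated at $1$. Then $X$ is open in its completion $\hat X$. If $X\ne\hat X$, add $|g(x)-g(y)|$, where $g=1/\operatorname{dist}(\cdot,\hat X\setminus X)$.

A *current of locally finite mass* is given by an open cover $(V_\alpha)$ and currents $T_\alpha$ of finite mass such that $T_\alpha$ and $T_\beta$ agree on $V_\alpha\cap V_\beta$. It is *locally normal* if the $T_\alpha$ can be chosen normal. Boundary, support, $F_p$ and $\bar\partial$ are defined locally. None of these notions depends on the chosen distance.

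Call such a current *uniformly normal* if, for some $\delta>0$, it agrees on each ball of radius $\delta$ with some normal current. This class is stable under finite sums, under $d$, and under multiplication by bounded Lipschitz functions.

### 6.2 Split currents

The components of pure bidimension of a metric current need not be metric currents [M1, §3]. We therefore keep track of a class in which they are.

Call a current of finite mass on $E$ *split* if $T=\sum_{a+b=k}T^{a,b}$, where $T^{a,b}$ has bidimension $(a,b)$ and is a limit in mass of normal currents. With $\ell^\theta(x)=\ell(e^{i\theta}x)$, we then have
$$T^{a,b}(f\,d\ell_1\wedge\dots\wedge d\ell_k)=\frac1{2\pi}\int_0^{2\pi}e^{-i(a-b)\theta}\,T(f\,d\ell_1^\theta\wedge\dots\wedge d\ell_k^\theta)\,d\theta.$$
By Lemma 2, the components are unique and $\|T^{a,b}\|\le\|T\|$. So split currents form a subspace that is closed in mass.

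This subspace is stable under the following operations.

- Multiplication by bounded Lipschitz functions, and hence by bounded Borel functions.
- Contraction with $d\ell$ for a real functional $\ell$. To see this, decompose $\ell$ into its linear and conjugate-linear parts and use (1).
- Convolution with a normal $(0,1)$-current. By (3), this operation extends to limits in mass of normal currents, with the same formula on cylindrical forms.

A local current is *split* if it locally agrees, in charts, with split currents. This is invariant under holomorphic changes of chart, and the components glue. A locally normal current of pure bidimension is split.

### 6.3 A homotopy with arbitrarily small support

The next construction combines the Hartogs phenomenon with an infinite telescoping sum, as in the Eilenberg swindle.

**Proposition 4.** Let $\dim E=\infty$, and let $S$ be a uniformly normal $k$-current on $E$. For every sufficiently small $\varepsilon>0$ there is an operator $h$, defined on $S$ and $dS$ and with uniformly normal values, such that
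$$S=d(hS)+h(dS).$$
It enlarges supports by at most $2\varepsilon$, and it preserves each $F_p$ and splitness.

*Proof.* By Mazur's theorem, $E$ contains a normalized basic sequence $(e_j)_{j\ge1}$ whose coefficient functionals have norm at most $4$. Let $D_j$ and $\sigma_j$ be the images of $[1_{\{|t|<\varepsilon\}}/t]$ and $\sigma^\varepsilon$ under $t\mapsto te_j$. Put $\sigma_0=\delta_0$, $H_0=D_1$, and
$$H_j=\sigma_j*D_{j+1}-\sigma_{j+1}*D_j\qquad(j\ge1).$$
By (3) and (4), these are normal $(0,1)$-currents with
$$dH_j=\sigma_j-\sigma_{j+1},\qquad\mathbf M(H_j)\le2\varepsilon,\qquad\operatorname{spt}H_j\subset\bar B_{2\varepsilon}.$$

For $j\ge1$, every point of $\operatorname{spt}H_j$ has the form $ae_j+be_{j+1}$ with $\max(|a|,|b|)=\varepsilon$. Hence, for $j,j'\ge1$ with $|j-j'|\ge2$, the supports of $H_j$ and $H_{j'}$ are at distance at least $\varepsilon/4$. The supports of distinct $\sigma_j$ are also at distance at least $\varepsilon/4$. So a set of diameter less than $\varepsilon/4$ meets at most three of the $\operatorname{spt}H_j$ and at most one of the $\operatorname{spt}\sigma_j$.

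First let $S$ be normal. For a Borel set $A$ of diameter less than $\varepsilon/4$,
$$\sum_j\|H_j*S\|(A)\le(k+1)\int\sum_j\|H_j\|(A-x)\,d\|S\|(x)\le6(k+1)\varepsilon\,\mathbf M(S).$$
The analogous bound holds for $dS$, and $\sum_j\|\sigma_j*S\|(A)\le\mathbf M(S)$. Moreover,
$$d\sum_{j<N}H_j*S=S-\sigma_N*S-\sum_{j<N}H_j*dS.$$
Thus $hS=\sum_jH_j*S$ converges in mass, together with its boundary, on every ball of radius $\varepsilon/10$. Also $\sigma_N*S\to0$ in mass on such balls. This gives the homotopy identity. Multiplying by a cutoff shows that $hS$ agrees with a normal current on every ball of radius $\varepsilon/20$. The remaining properties hold term by term and pass to the limit.

Now let $S$ be uniformly normal with radius $\delta>3\varepsilon$. On $B(x,\varepsilon/20)$ define $hS=h(\psi S)$, where $\psi$ is a Lipschitz cutoff supported in $B(x,\delta)$ and equal to $1$ on $B(x,3\varepsilon)$. By the support property these definitions are consistent, and the identity persists. The normal current $\psi S$ inherits membership of $F_p$ and splitness from $S$, by a countable Borel partition of its support. ∎

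### 6.4 Globalization

**Proposition 5.** Let $X$ be as in Theorem D. Let $T\in F_p$ be locally normal and split, with $dT=0$, and let $\Omega\supset\operatorname{spt}T$ be open. Then $T=dQ$ for a locally normal split current $Q\in F_p$ with $\operatorname{spt}Q\subset\Omega$.

*Proof.* **Reduction to separable support.** The closed set $Z=\operatorname{spt}T$ is locally separable. By Alexandroff's theorem [E, 4.4.F], a locally separable metric space is a disjoint union of separable open subsets. These pieces of $Z$ form a discrete closed family in the metric space $X$. So they have a discrete family of neighbourhoods inside $\Omega$. Treating each piece separately, we may assume that $Z$ is separable and nonempty.

**The cover.** Call a set *small* if it lies in $\phi^{-1}(B_1)$ for some bi-Lipschitz holomorphic chart $\phi$ from an open set $V\subset\Omega$ onto $B_2\subset E$, such that $T$ agrees on $V$ with a normal current. Put
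$$r(x)=\tfrac12\sup\big(\{0\}\cup\{0<s\le1:B(x,s)\text{ is small}\}\big).$$
This function is $1$-Lipschitz and is positive exactly on $\Omega$.

Choose a dense sequence $(x_i)$ in $Z$. Put
$$r_i=r(x_i),\qquad O_i=B(x_i,r_i/4),\qquad Y_t=\{x:\operatorname{dist}(x,Z)\le t\,r(x)\}.$$
Each $Y_t$ is closed and contained in $\Omega$. Also
$$Y_{1/10}\subset\bigcup_iO_i.\tag{14}$$
Indeed, if $x\in Y_{1/10}$, then some $x_i$ is at distance less than $r(x)/5$ from $x$, and then $r_i>4r(x)/5$.

**The induction.** Let $t_i=(1-2^{-i})/10$ and $T_0=T$. We construct uniformly normal currents $Q_i$, and put $T_i=T_{i-1}-dQ_i$, so that:

(i) $Q_i$ and $T_i$ are split, lie in $F_p$, and have separable supports contained in $Y_{t_i}$;

(ii) $\operatorname{spt}T_i$ is at positive distance from $O_1\cup\dots\cup O_i$;

(iii) $Q_i=0$ on $O_1\cup\dots\cup O_{i-1}$.

At step $i$, use a chart $\phi:V\to B_2$ witnessing that $B(x_i,r_i)$ is small. Take a Lipschitz cutoff $\psi$ equal to $1$ on $B(x_i,r_i/2)$ and to $0$ outside $B(x_i,3r_i/4)$, and regard it as a function on $E$. Apply Lemma 1(b) with error $1/3$ and with a $\sigma$-compact set carrying $\|T_{i-1}\|$ in the chart. Put
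$$\chi=\operatorname{med}(0,3G-1,1).$$
Then $\chi$ is also $1$ on $B(x_i,r_i/2)$ and $0$ outside $B(x_i,3r_i/4)$. Moreover, $\chi$ is affine on each of countably many disjoint Borel sets $A_l$ that together carry $\|T_{i-1}\|$ in the chart. Its linear parts $\ell_l$ are uniformly bounded.

The current $S=\chi T_{i-1}=\chi T-\sum_{j<i}\chi\,dQ_j$ is uniformly normal, split and in $F_p$. By (1) and locality,
$$dS=-T_{i-1}\llcorner d\chi=-\sum_lT_{i-1}\llcorner(1_{A_l}\,d\ell_l),$$
with convergence locally in mass. (In dimension $0$, simply $dS=0$.) So $dS$ is split as well. It vanishes on $B(x_i,r_i/2)$.

The support of $S$ is at distance at least $r_i/4$ from $X\setminus V$, and its image lies in $B_1$. Since $\phi$ is bi-Lipschitz, uniformly normal currents supported close to $\operatorname{spt}S$ can be transferred between $X$ and $E$, extending by zero. Apply Proposition 4 and put $Q_i=hS$. Then
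$$T_i=(1-\chi)T_{i-1}+h(dS).$$

The currents $Q_i$ and $h(dS)$ are supported within distance $\eta$ of $\operatorname{spt}S$ and $\operatorname{spt}dS$, respectively, where $\eta>0$ is as small as we wish. Their supports are separable by construction. For small $\eta$, properties (ii) and (iii) follow from the last formula and from (ii) at step $i-1$. On $\operatorname{spt}S\subset Y_{t_{i-1}}$ we have $r\ge r_i/4$. So, for small $\eta$, the $\eta$-neighbourhood of $\operatorname{spt}S$ lies in $Y_{t_i}$. This gives (i).

**Conclusion.** Put $Q=\sum_iQ_i$. On $O_j$, only $Q_1,\dots,Q_j$ contribute, and $dQ=T-T_j=T$ there. On the open set $X\setminus Y_{1/10}$, the current $T$ and all the $Q_i$ vanish. By (14) these open sets cover $X$. So the sum is locally finite, and $Q$ has all the required properties. ∎

### 6.5 End of the proof

Let $T$ be as in Theorem D. It is split, being locally normal and of pure bidimension.

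If $p\ge1$, then $dT\in F_{p-1}\cap\bar F_q$ is closed, locally normal and of pure bidimension. Proposition 5 gives a locally normal split $Q'\in F_{p-1}$, supported in $\Omega$, with $dQ'=dT$. If $p=0$, then $dT=0$ and we take $Q'=0$.

Apply Proposition 5 to the closed split current $T-Q'\in F_p$. We obtain a split $Q\in F_p$, supported in $\Omega$, with $dQ=T-Q'$.

Let $U=Q^{p,q+1}$. It is a metric current of locally finite mass and bidimension $(p,q+1)$, supported in $\Omega$. Since $Q\in F_p$, we have $Q-U\in F_{p-1}$. By Lemma 3,
$$dU-T=-Q'-d(Q-U)\in F_{p-1}.$$
That is, $\bar\partial U=T$. ∎
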